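\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}

\title{Gauge-Unfixed Local Observables and Smooth Poisson Cohomology
of the Katanaev--Volovich Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all local conservation laws, all local Dirac observables and
the higher local cohomology of the constraints of the Katanaev--Volovich
model, for all couplings and without fixing a gauge. The calculation covers
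every Lorentzian dilaton gravity whose potential grows at most linearly in
the square of the auxiliary Lorentz vector. It reduces to the smooth Poisson
cohomology of the bracket with Casimir $uv+w(X)$. We obtain this cohomology
in every degree, with explicit representatives, for an arbitrary smooth
function $w$. The case $w=X^2$ is the theorem of M\u arcu\c t and Zeiser on
$\mathfrak{sl}_2^*(\R)$. The first law of horizon thermodynamics appears as
the cocycle condition for observables. A smooth local observable conjugate
to the mass exists exactly when there is no constant-dilaton vacuum. When
the Katanaev--Volovich model has an isolated vacuum of this kind, the bracket
of any local observable with the mass vanishes to infinite order at the
extremal masses, and every real-analytic local observable is a function of
the mass. Torsion produces conserved quantities that are not functions of
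the mass. We also give a normal form for all formal deformations of the
Poisson tensor.
\end{abstract}

\noindent\textbf{Keywords:} Two-dimensional gravity; Katanaev--Volovich
model; Dirac observables; Poisson--Sigma models; Poisson cohomology;
black-hole thermodynamics

\section{Introduction}\label{sec:intro}

Pure gravity in two dimensions has no propagating modes, so one can hope to
list its gauge-invariant quantities completely. The Katanaev--Volovich (KV)
model, whose action is quadratic in curvature and torsion, is a natural test
case \cite{KV,Katanaev}. It is integrable, yet it has solutions with several
horizons, extremal solutions and vacua of constant curvature.

The model belongs to the Poisson--Sigma family \cite{Ikeda,SS,GKV}, and its
mass is a Casimir function of the target space. Manuel Cabrera and Paulin
Fuentes recently recovered this Casimir from the gauge-unfixed constraints
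\cite{CP}. They required the spatial derivative of a function of two Lorentz
scalars to lie in the constraint ideal, and they used the solution to
normalize the first law of a static torsionful branch. Other invariants are
known on parts of phase space. Schaller and Strobl found an observable
conjugate to the mass, whose density has a pole where one null component of
the torsion vanishes \cite{SStime}. Conjugate variables for generic dilaton
gravity were studied in \cite{GKL}, and Kunstatter and Louko constructed one
that is regular near solutions crossing a nondegenerate horizon \cite{KL}.
Discrete labels of the solutions are described in \cite{SS,Strobl}. These
constructions leave open which local invariants exist on the whole phase
space.

By the work of Barnich and Grigoriev \cite{BG}, extended in \cite{BK}, such
questions reduce to the Poisson cohomology \cite{Lich} of the target. The
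difficulty is to compute it with smooth coefficients at the zeros of the
Poisson tensor, which are the constant-dilaton vacua. M\u arcu\c t and Zeiser
did so for $\mathfrak{sl}_2^*(\R)$, the target of Jackiw--Teitelboim gravity
\cite{MZ}. Hoekstra and Zeiser completed the list of linear structures in
dimension three \cite{HZ}. Pichereau treated weight-homogeneous isolated
singularities with polynomial coefficients \cite{Pich}. To our knowledge,
the smooth cohomology has not been computed for a nonlinear Lorentzian model
with such vacua, the KV model included.

Theorem~\ref{thm:main} below gives this cohomology in all degrees. It places
no restriction on the vacua, which may be degenerate, of infinite order or
non-isolated. The Casimir of \cite{CP} accounts for one of the two summands
in degree zero, and the first law of \cite{CP} is the equation defining one
of the three summands in degree one. The proof differs from that of
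\cite{MZ}, which retracts the foliation onto a skeleton. We use the fact
that the dilaton generates Lorentz boosts, and this reduces the whole complex
to one vector field in a plane.

Section~\ref{sec:model} brings the constraints to a normal form.
Section~\ref{sec:local} relates local observables to Poisson cohomology, and
Section~\ref{sec:cohomology} computes the cohomology. Section~\ref{sec:KV}
draws the consequences for conserved quantities, the first law and
deformations. Section~\ref{sec:concl} states the scope of the results. The
analysis of the boost equation is given in Appendix~\ref{app:boost}.

\section{The Katanaev--Volovich model and its normal form}\label{sec:model}

\subsection{Conventions and notation}

We use the conventions of \cite{CP} and consider the first-order action
\begin{equation}
\int d^2x\,\bigl(\varphi\,\mathsf F+\varphi_IT^I-e\,E(\varphi,\rho)\bigr),
\qquad \rho=\varphi_0^2-\varphi_1^2 ,
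\end{equation}
where $\mathsf F$ and $T^I$ are the curvature and torsion densities. The
dilaton $\varphi$ ranges over an open interval $J$. The potential is smooth
on $J\times\R$ and obeys
\begin{equation}
|E(\varphi,\rho)|\le \gamma(\varphi)\,(1+|\rho|)
\label{growth}
\end{equation}
for some continuous $\gamma$. This includes all potentials affine in $\rho$.
The KV model is
\begin{equation}
J=\R,\qquad E=\alpha\varphi^2+\beta\rho+\Lambda .
\end{equation}

The temporal components of the connection and zweibein are multipliers. The
canonical variables are $z^i=(\varphi,\varphi_0,\varphi_1)$ and
$A_i=(\omega_x,e^0_x,e^1_x)$, with brackets and first-class constraints
\begin{equation}
\{A_i(x),z^j(x')\}=\delta_i^j\,\delta(x-x'),\qquad
G^i=\partial_xz^i+P^{ij}(z)A_j\approx0 .
\label{constraints}
\end{equation}
The $G^i$ are the constraints $\Psi,\Psi_I$ of \cite{CP}. As there, no
condition is placed on $A_i$. In terms of
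$\varphi_\pm=(\varphi_0\pm\varphi_1)/\sqrt2$, the Poisson tensor
$P^{ij}=\{z^i,z^j\}_P$ is
\begin{equation}
\{\varphi,\varphi_\pm\}_P=\pm\varphi_\pm,\qquad
\{\varphi_+,\varphi_-\}_P=E .
\end{equation}
A function is called \emph{flat} on a set if it vanishes there together with
all its derivatives.

\subsection{Casimir-adapted canonical variables}

Put $y=\varphi_+\varphi_-=\rho/2$ and fix a base point in $J$. By
\eqref{growth}, every solution of $dy/d\varphi=-E$ exists on all of $J$. Let
$C(\varphi,y)$ be the value at the base point of the solution through
$(\varphi,y)$. Then $C_\varphi=EC_y$, so $C$ is a Casimir. Moreover, $C_y>0$
and $C(\varphi,\cdot)$ is a diffeomorphism of $\R$. Define
\begin{equation}
w(\varphi)=C(\varphi,0),\qquad
\Omega=\Bigl(\int_0^1C_y(\varphi,ty)\,dt\Bigr)^{1/2},\qquad
(X,u,v)=(\varphi,\Omega\varphi_+,\Omega\varphi_-).
\end{equation}
Since $uv=C-w$, the new variables determine $y$, and hence $\Omega$ and
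$\varphi_\pm$, smoothly. They are therefore global coordinates on
$J\times\R^2$. Boost invariance of $\Omega$ and the identity $\{u,C\}_P=0$
give
\begin{equation}
\boxed{\ \{X,u\}_P=u,\quad \{X,v\}_P=-v,\quad \{u,v\}_P=w'(X),\qquad
C=uv+w(X).\ }
\label{normal}
\end{equation}
Transforming $A_i$ as a covector preserves the form of \eqref{constraints},
so from now on $z=(X,u,v)$. For potentials affine in $\rho$, this is the
familiar dilaton-dependent Weyl transformation \cite{GKV}.

We have $w'(X)=C_y(X,0)E(X,0)$. The critical points of $w$ are thus the
constant-dilaton vacua. For the KV model with base point $0$,
\begin{equation}
\Omega=e^{\beta X},\qquad
w(X)=\int_0^Xe^{2\beta t}(\alpha t^2+\Lambda)\,dt .
\label{KVw}
\end{equation}
The Casimir of \cite{CP} is $2C$, and the mass is $M=-C$.

\section{Local observables and the constraint ideal}\label{sec:local}

This section is a Hamiltonian version of the argument of \cite{BG}. We give
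it in full because we need it on the whole target.

A \emph{local function} is a smooth function of $z$, $A$ and finitely many of
their spatial derivatives, with no explicit dependence on $x$. The
\emph{constraint ideal} is generated by the $\partial_x^nG^i$. These
generators can replace the $\partial_x^{n+1}z^i$ as jet coordinates. Modulo
the ideal, a local function is therefore a function of $z$ and finitely many
$A^{(n)}=\partial_x^nA$. We adjoin odd variables $c_i^{(n)}$ of ghost number
one and call the resulting algebra $\mathcal L$. On it, $\partial_x$ acts as
the derivation
\begin{equation}
Dz^i=-P^{ij}A_j,\qquad DA^{(n)}=A^{(n+1)},\qquad Dc^{(n)}=c^{(n+1)} .
\end{equation}
The gauge transformations are encoded in the odd derivation $s$ that commutes
with $D$ and satisfies
\begin{equation}
sz^i=-P^{ij}c_j,\qquad
sA_i=c_i^{(1)}+\partial_iP^{jk}A_jc_k,\qquad
sc_i=-\tfrac12\partial_iP^{jk}c_jc_k .
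\end{equation}
Because the constraints are first class, $s^2=0$ on $\mathcal L$. We write
$H^g(s|D)$ for the cohomology of $s$ on $\mathcal L/D\mathcal L$ in ghost
number $g$. Functions of $z$ and the undifferentiated ghosts are multivector
fields, with $c_i$ standing for $\partial/\partial z^i$. On them, $s$ is the
Poisson differential $\delta$, whose cohomology we denote by $H^g_P$.

Three facts relate these two cohomologies. First, suppose that $Df=0$. If
$A^{(n)}$ or $c^{(n)}$ is the highest derivative of its kind in $f$, then the
coefficient of the next derivative in $Df$ is $\partial f/\partial A^{(n)}$
or $\partial f/\partial c^{(n)}$. Hence $f$ depends on $z$ alone, and $Df=0$
says that it is a Casimir. In particular, $D$ is injective in positive ghost
number.

Second, the elements $sA^{(n)}$ can replace the $c^{(n+1)}$ as generators.
Then $s$ is the sum of $\delta$ and the de Rham differential in the variables
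$A^{(n)}$. The radial homotopy in these variables shows that the cohomology
of $s$ on $\mathcal L$ is $H_P$.

Third, let $\iota$ be the odd derivation with $\iota c^{(n)}=A^{(n)}$ and
$\iota z=\iota A^{(n)}=0$. Evaluation on the generators gives
\begin{equation}
s\iota+\iota s=D .
\label{cartan}
\end{equation}

By \eqref{cartan}, the assignment $(U,W)\mapsto U+\iota W$ induces a map
$H^g_P\oplus H^{g+1}_P\to H^g(s|D)$. To see that it is onto, let $sf=Dk$.
Then $Dsk=0$, so $sk=0$ and $k=W+sm$ for a Poisson cocycle $W$. It follows
that $f-\iota W-Dm$ is $s$-closed, and so it is a Poisson cocycle up to an
$s$-exact term. To see that the map is injective, let $U+\iota W=sa+Dm$.
Applying $s$ gives $W=sm$, so $W=\delta m_0$ for a multivector $m_0$. Since
$m-m_0$ is $s$-closed, \eqref{cartan} gives $U=s(a+\iota m)$. Thus $U$ is
trivial as well.

A \emph{local Dirac observable} is a functional $\cO=\oint f\,dx$ on the
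circle $\R/2\pi\mathbb Z$, with $f$ local, that is gauge invariant on the
constraint surface. Integration by parts gives $sf=c_iR^i+Dk$, and invariance
means that the $R^i$ vanish on periodic solutions of the constraints. Every
finite jet $(z,A,\dots,A^{(n)})$ occurs on such a solution. Indeed, one can
solve $G^i=0$ on a small interval around $x=0$ and pull back $z$ and $A\,dx$
by a map from the circle to this interval that is the identity near $0$.
Invariance is therefore equivalent to $sf\in D\mathcal L$. We have proved the
following.

\begin{proposition}\label{prop:local}
The spatial derivative of a local function lies in the constraint ideal if
and only if the function is weakly equal to an element of $H_P^0$. For all
$g\ge0$ one has $H^g(s|D)\cong H^g_P\oplus H^{g+1}_P$. Up to terms in the
ideal, the local Dirac observables are the functionals
$\oint(U+V^iA_i)\,dx$, where $U$ is a Casimir and $V^ic_i$ represents a class
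in $H^1_P$.
\end{proposition}

\section{Gauge-unfixed cohomology for an arbitrary potential}
\label{sec:cohomology}

In this section $w$ is any smooth function on $J$. We set
\begin{equation}
Y=uv,\qquad \sigma=\sgn u,\qquad K=u\partial_u-v\partial_v,\qquad
\theta=uc_u-vc_v .
\end{equation}
The boost generator $K$ is the Hamiltonian vector field of $X$.

\subsection{Reduction by the boost generator}

We first separate the boost ghost $c_X$, in the manner of Hochschild and
Serre \cite{HS}. Let $B=C^\infty(J\times\R^2)[c_u,c_v]$, and extend $K$ to a
derivation of $B$ by $Kc_u=-c_u$ and $Kc_v=c_v$. A cochain has the form
$a+c_Xa'$ with $a,a'\in B$. Equation \eqref{normal} gives
\begin{equation}
\begin{gathered}
\delta(a+c_Xa')=da-w''c_uc_v\,a'+c_X\,(Ka-da'),\\
d=c_u(w'\partial_v-u\partial_X)+c_v(v\partial_X-w'\partial_u).
\end{gathered}
\label{delta}
\end{equation}
Here $Kd=dK$ and $d^2=w''c_uc_vK$. Thus $d$ is a differential on
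$\ker K\subset B$ and on $\coker K=B/KB$.

The map $\pi(a+c_Xa')=[a']$ is onto $\coker K$ and intertwines $\delta$ with
$-d$. Its kernel contains $\ker K$ as a subcomplex, and the quotient
$\ker\pi/\ker K$ is acyclic. Indeed, the term $c_XKm$ of an element of
$\ker\pi$ is removed by subtracting $\delta m$, and an element $a\in B$ with
$\delta a\in\ker K$ has $Ka=0$. We obtain the exact sequence
\begin{equation}
\cdots\to H^n(\ker K)\to H_P^n\xrightarrow{\ \pi\ }H^{n-1}(\coker K)
\to H^{n+1}(\ker K)\to\cdots .
\label{LES}
\end{equation}

Let $\cS$ be the space of smooth functions of $(X,Y)\in J\times\R$, and let
$\cF\subset\cS$ consist of those flat on $Y=0$. By Borel's lemma,
$\widehat\cS=\cS/\cF$ is the space $C^\infty(J)[[Y]]$. On a bounded set,
$|u|$ and $|v|$ are bounded below by a positive multiple of $|Y|$. An element
of $\cF$ therefore remains smooth on $J\times\R^2$ when multiplied by
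$\sigma$, $\log|u|$, $\log|v|$ or $v^{-1}$.

Appendix~\ref{app:boost} proves that $\ker K$ and $\coker K$ are free modules
on $1,\ uc_u,\ vc_v,\ c_uc_v$ over the rings
\begin{equation}
\mathcal R=\cS\oplus\sigma\cF\quad\text{for }\ker K,\qquad
\mathcal R=\widehat\cS\quad\text{for }\coker K .
\label{rings}
\end{equation}
The second identification takes the boost-invariant part of the Taylor series
along $u=v=0$, so it commutes with $d$. In either complex, an element of
degree one is uniquely $\ell\theta+v^{-1}p\,c_u$ with $\ell\in\mathcal R$ and
$p\in Y\mathcal R$. Introduce
\begin{equation}
L=\partial_X-w'(X)\,\partial_Y ,
\end{equation}
which is the derivative in $X$ at fixed $C$. Direct calculation gives
\begin{equation}
dp=-(Lp)\,\theta,\qquad
d(v^{-1}p\,c_u)=-(Lp)\,c_uc_v,\qquad
d(\ell\theta)=w'(K\ell)\,c_uc_v .
\label{dformulas}
\end{equation}
The last formula holds for any smooth $\ell$, and its right side vanishes for
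$\ell\in\mathcal R$. Up to signs, each of the two complexes is therefore the
direct sum
\begin{equation}
\underbrace{\bigl(\mathcal R\xrightarrow{\,L\,}\mathcal R\bigr)}
_{\text{degrees }0,1}\ \oplus\
\underbrace{\bigl(Y\mathcal R\xrightarrow{\,L\,}\mathcal R\bigr)}
_{\text{degrees }1,2}.
\label{split}
\end{equation}

\subsection{Horizon data and explicit cochains}

The variables $(X,C)$ are global coordinates on $J\times\R$. Hence $L$ maps
$\cS$ onto $\cS$, with kernel $\{F(C):F\in C^\infty(\R)\}$. It follows that
$L$ is also onto on $\widehat\cS$. A series $\sum h_n(X)Y^n/n!$ lies in its
kernel exactly when $h=(h_0,h_1,\dots)$ belongs to
\begin{equation}
\cN=\bigl\{h\in C^\infty(J)^{\mathbb N}:\ h_n'=w'h_{n+1}
\text{ for all }n\ge0\bigr\}.
\end{equation}
The locus $Y=0$ is where the Killing horizons lie. Thus $\cN$ describes
functions of the horizon position that can be differentiated any number of
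times with respect to the mass. Three linear maps will determine the answer:
\begin{equation}
\boxed{
\begin{aligned}
j&:C^\infty(\R)\to\cN, & j(F)&=(F^{(n)}\circ w)_{n\ge0},\\
\ev&:\cN\to C^\infty(J), & \ev(h)&=h_0,\\
b&:C^\infty(\R)\oplus\cN\to C^\infty(J),\quad & b(F,h)&=F\circ w-w'h_0 .
\end{aligned}}
\label{maps}
\end{equation}

For $h\in\cN$, choose $\tilde h\in\cS$ with Taylor series $\sum h_nY^n/n!$.
We fix a choice that is linear in $h$; no continuity is needed. Then
$q_h=L\tilde h$ belongs to $\cF$. For $F\in C^\infty(\R)$ put $r=b(F,h)$ and
\begin{equation}
V_{F,h}=\tilde h\,c_X+\frac{F(C)-w'\tilde h-r(X)}{v}\,c_u
-q_h\log|u|\;\theta .
\label{V}
\end{equation}
The numerator lies in $Y\cS$, so this cochain is smooth. In
$\delta V_{F,h}$, the coefficient of $c_X$ is $-q_h\theta-d\tilde h=0$. By
\eqref{delta} and \eqref{dformulas}, the coefficient of $c_uc_v$ is
\[
-L\bigl(F(C)-w'\tilde h-r\bigr)-w'q_h-w''\tilde h=r' .
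\]
Regarding $V_{F,h}$ also as a vector field, we have
\begin{equation}
\delta V_{F,h}=r'(X)\,c_uc_v,\qquad V_{F,h}(C)=F(C)-r(X),\qquad
\pi V_{F,h}=h .
\label{dV}
\end{equation}
If $h_0=0$, then $\tilde h\in Y\cS$, and we also have the smooth cochain
\begin{equation}
W_h=v^{-1}\tilde h\,c_Xc_u+q_h\log|v|\;c_uc_v .
\label{W}
\end{equation}
It is closed, because $\delta W_h=(-q_h+L\tilde h)\,c_Xc_uc_v=0$.

\subsection{Odd and even sectors}

The reflection that reverses $u,v,c_u,c_v$ commutes with $\delta$. It splits
\eqref{LES} into an odd and an even sequence.

By \eqref{rings}, $\coker K$ is entirely even. The odd part of $H_P$ is
therefore the cohomology of \eqref{split} with $\mathcal R$ replaced by
$\sigma\cF$. Note that $Y\cF=\cF$. The kernel of $L$ on $\cF$ consists of the
functions $Z(C)$ with $Z\in\ker j$. Every element of $\cF$ equals $Lp$ for
some $p\in\cS$, and the Taylor series of $p$ then lies in $\cN$. Furthermore,
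$Lp\in L\cF$ exactly when $p$ differs from some $F(C)$ by a flat function.
Hence $h\mapsto q_h$ induces an isomorphism $\coker j\cong\cF/L\cF$. The odd
cohomology is thus $\ker j$ in degree zero, $\coker j\oplus\ker j$ in degree
one, and $\coker j$ in degree two.

For the even part of $\ker K$ we take $\mathcal R=\cS$. Its cohomology in
degree zero consists of the functions $F(C)$. In degree one it consists of
the cochains $v^{-1}F(C)c_u=V_{F,0}$ with $F\circ w=0$. In degree two it is
$\cS/L(Y\cS)$. Every element of $\cS$ is some $Lp$, and $Lp\in L(Y\cS)$
exactly when $p|_{Y=0}$ has the form $F\circ w$. Therefore
$r\mapsto r'c_uc_v$ identifies this last group with
$C^\infty(J)/w^*C^\infty(\R)$.

The same reasoning applies to $\mathcal R=\widehat\cS$, where $\ker L=\cN$.
It gives
\[
H^0(\coker K)=\cN,\qquad H^1(\coker K)=\ker\ev,\qquad
H^2(\coker K)=\coker\ev .
\]
Write $H_+$ for the even part of $H_P$. The sequence \eqref{LES} now gives
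$H^0_+=\{F(C)\}$, $H^3_+\cong\coker\ev$ and
\begin{equation}
0\to\{F:F\circ w=0\}\to H^1_+\to\cN\to
\frac{C^\infty(J)}{w^*C^\infty(\R)}\to H^2_+\to\ker\ev\to0 .
\label{evenLES}
\end{equation}
By \eqref{dV} with $F=0$, the map out of $\cN$ is $h\mapsto[-w'h_0]$. Its
cokernel is $\coker b$, and its kernel is the projection of $\ker b$ to
$\cN$. The map $(F,h)\mapsto[V_{F,h}]$ from $\ker b$ to $H^1_+$ covers this
projection, and for $h=0$ it is the first map in \eqref{evenLES}. It is
therefore bijective. Finally, $h\mapsto[W_h]$ splits the surjection onto
$\ker\ev$. This proves the main result.

\begin{theorem}\label{thm:main}
Let $w$ be any smooth function on an open interval $J$. The smooth Poisson
cohomology of the bracket \eqref{normal} on $J\times\R^2$ is
\begin{equation}
\boxed{
\begin{aligned}
H^0_P&\cong C^\infty(\R)\oplus\ker j, &\qquad
H^1_P&\cong\ker b\oplus\ker j\oplus\coker j,\\
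H^2_P&\cong\coker b\oplus\coker j\oplus\ker\ev, &
H^3_P&\cong\coker\ev ,
\end{aligned}}
\end{equation}
where $j$, $\ev$ and $b$ are the maps \eqref{maps}. The isomorphisms are
given by the representatives in Table~\ref{tab:reps}. Together with
Proposition~\ref{prop:local}, this determines $H^g(s|D)$ for all $g\ge0$ and
every potential satisfying \eqref{growth}.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Representatives of the cohomology classes. Parity refers to the
reflection $\varphi_I\to-\varphi_I$.}
\label{tab:reps}
\medskip
\begin{tabular}{clll}
\toprule
Degree & Parameter & Representative & Parity\\
\midrule
0 & $F\in C^\infty(\R)$ & $F(C)$ & even\\
0 & $Z\in\ker j$ & $\sigma Z(C)$ & odd\\
1 & $(F,h)\in\ker b$ & $V_{F,h}$ of Eq.~\eqref{V} & even\\
1 & $Z\in\ker j$ & $\sigma Z(C)\,v^{-1}c_u$ & odd\\
1 & $[h]\in\coker j$ & $\sigma q_h\,\theta$ & odd\\
2 & $[r]\in\coker b$ & $r'(X)\,c_uc_v$ & even\\
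2 & $[h]\in\coker j$ & $\sigma q_h\,c_uc_v$ & odd\\
2 & $h\in\ker\ev$ & $W_h$ of Eq.~\eqref{W} & even\\
3 & $[r]\in\coker\ev$ & $r'(X)\,c_Xc_uc_v$ & even\\
\bottomrule
\end{tabular}
\end{table}

\section{Conserved quantities, first law and deformations}\label{sec:KV}

\subsection{Potentials with finitely many vacua}\label{sec:finite}

Throughout this section, $w'$ has finitely many zeros $X_a$, of finite
multiplicities $\mu_a$. This holds for every KV model with
$(\alpha,\Lambda)\ne(0,0)$. Let $\mu=\sum\mu_a$, and let $\nu$ be the number
of distinct critical values $w(X_a)$. The numbers $-w(X_a)$ are the
\emph{extremal masses}. We write $t_a=w-w(X_a)$.

Since $w'\neq0$ on a dense set, $h_0$ determines $h$, and $\ker\ev=0$. The
image of $\ev$ consists of the functions whose Taylor series at each $X_a$ is
a power series in $t_a$. To see this, consider the remainder
$h_0-\sum_{n<N}h_n(X_a)t_a^n/n!$ for $N\ge1$. It vanishes at $X_a$, and its
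derivative is $w'$ times the remainder of order $N-1$ for $(h_1,h_2,\dots)$.
By induction it vanishes to order at least $N$. Conversely, if $h_0$ has
Taylor series $\Phi_a(t_a)$, then $h_0'/w'$ is smooth with Taylor series
$\Phi_a'(t_a)$, and one can iterate.

The series $(X-X_a)^it_a^n$ with $0\le i<\mu_a$, together with the series
$w't_a^n$, realize each order of vanishing exactly once. Hence
$\R[[X-X_a]]$ is a free $\R[[t_a]]$-module with basis
\begin{equation}
1,\ (X-X_a),\ \dots,\ (X-X_a)^{\mu_a-1},\ w' .
\label{basis}
\end{equation}
In the equation $F\circ w=w'h_0$, the two Taylor series are multiples of
different basis elements, so both vanish. Conversely, if $F$ is flat at the
critical values, then $(F\circ w)/w'$ is smooth and flat at each $X_a$, and
it lies in $\im\ev$. Thus
\begin{equation}
\ker b\cong\{F\in C^\infty(\R):F\text{ is flat at every critical value of }w\}.
\label{kerb}
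\end{equation}

The images of $\ev$ and $b$ contain all functions flat at every $X_a$. By
Borel's lemma, their cokernels can be computed on Taylor series. The map
$\ev$ removes the generator $1$ of \eqref{basis} at each point. The map $b$
removes the generator $w'$ at each point. For each critical value, it also
removes the sum of the generators $1$ at the points with that value.
Therefore
\begin{equation}
\coker\ev\cong\R[[t]]^{\mu},\qquad \coker b\cong\R[[t]]^{\mu-\nu}.
\end{equation}

The kernel of $j$ consists of the functions that vanish on the interval
$w(J)$. To describe the cokernel, cut $J$ at the local extrema of $w$ into
intervals $J_0,\dots,J_l$, closed in $J$. On $J_i$, write $h_0=f_i\circ w$.
Away from the critical values, $f_i^{(n)}=h_n\circ(w|_{J_i})^{-1}$. The right
side is continuous on $w(J_i)$, so $f_i$ is smooth there by the mean value
theorem. Thus $\cN$ is the space of tuples $f_i\in C^\infty(w(J_i))$ in which
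neighbours have the same Taylor series at their common turning value. The
image of $j$ consists of the tuples obtained by restricting a single smooth
function on $\R$. If $l\ge1$, a bump function placed on only one of two
overlapping branches is not in the image. If $l=0$ and $w(J)\neq\R$, neither
is a function unbounded at a finite end of $w(J)$. Hence
\begin{equation}
\coker j=0\quad\Longleftrightarrow\quad w:J\to\R\text{ is bijective}.
\end{equation}

For $w=X^2$, the space $\ker b\oplus\ker j$ is that of the Casimirs flat at
the origin, and $\coker j$ is the space of smooth functions on $[0,\infty)$
flat at $0$. Also $\coker b=0$ and $H^3_P\cong\R[[t]]$. This is the result of
\cite{MZ}, which was not used above.

For the KV function \eqref{KVw} with $\beta=0$, $w$ is a polynomial of odd
degree and maps onto $\R$. For $\beta\ne0$, it has a finite limit at one end
and diverges at the other, so its image is a half-line.
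Table~\ref{tab:KV} collects the outcome.

\begin{table}[ht]
\centering
\caption{The summands of Theorem~\ref{thm:main} for the KV model, with
$r_*=\sqrt{-\Lambda/\alpha}$. In every row $\ker\ev=0$, and $\ker j\neq0$
exactly when $\beta\ne0$.}
\label{tab:KV}
\medskip
\begin{tabular}{lllll}
\toprule
Couplings & $\ker b$ & $\coker j\neq0$ & $\coker b$ & $H_P^3$\\
\midrule
$\alpha\Lambda>0$, or $\alpha=0\ne\Lambda$ & all $F$ & iff $\beta\ne0$
 & $0$ & $0$\\
$\Lambda=0\neq\alpha$ & $F$ flat at $0$ & iff $\beta\neq0$
 & $\R[[t]]$ & $\R[[t]]^2$\\
$\alpha\Lambda<0$ & $F$ flat at $w(\pm r_*)$ & always & $0$ & $\R[[t]]^2$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Casimirs and horizon-crossing charges}

Degree zero solves the ideal-membership problem of \cite{CP} without an
ansatz. For any local function $f$,
\begin{equation}
\boxed{\ \partial_xf\approx0\quad\Longleftrightarrow\quad
f\approx F(C)+\sigma Z(C)\ \text{ with }\ Z|_{w(J)}=0 .\ }
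\end{equation}
In the KV model, the second term can be nonzero exactly when $\beta\ne0$. It
is odd in $\varphi_I$, so it is not a function of $\varphi$ and $\rho$. It
distinguishes the two symplectic leaves of equal mass in the range where
there is no horizon.

The summand $\coker j$ of $H^1_P$ gives the observables
\begin{equation}
N_h=\oint\sigma q_h\,(uA_u-vA_v)\,dx .
\end{equation}
On the constraint surface, $uA_u-vA_v=-\partial_xX$ and $C$ is constant. The
integrand is then $-\sigma\,\partial_x\tilde h$. At a zero of $u$ we have
$\tilde h=h_0(X)$. Summing over the arcs $(x_1,x_2)$ that form the complement
of the zeros of $u$ gives
\begin{equation}
N_h\approx-\sum_{(x_1,x_2)}\sigma\,\bigl[h_0(X(x_2))-h_0(X(x_1))\bigr]
=2\sum_{u(x)=0}\sgn(\partial_xu)\,h_0(X(x)) .
\label{crossing}
\end{equation}
The last form holds when the zeros are simple, and $N_h\approx0$ if there are
none. A signed sum over horizon crossings is thus the integral of a smooth
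local density. These charges detect the winding of $z(x)$ around the cycles
of its symplectic leaf, which is among the discrete labels of
\cite{SS,Strobl}. Equation \eqref{crossing} also shows that $N_h\approx0$ on
the circle whenever $h_0$ is constant on each level set of $w$. This can
happen even when $[h]\neq0$, for instance if $w$ is injective but not onto.

\subsection{First law and the variable conjugate to the mass}

A horizon at dilaton value $X$ has mass, entropy and signed temperature
\begin{equation}
M=-w(X),\qquad S=2\pi X,\qquad \mathcal T=-\frac{w'(X)}{2\pi}.
\end{equation}
For the KV model, $|\mathcal T|=e^{2\beta X}|\alpha X^2+\Lambda|/2\pi$ is the
temperature found in \cite{CP}.

By Proposition~\ref{prop:local} and Theorem~\ref{thm:main}, every local Dirac
observable has the form
\begin{equation}
\cO\approx\oint\Bigl[F_0(C)+\sigma Z_0(C)+V_{F,h}^iA_i
+\sigma Z(C)\frac{A_u}{v}\Bigr]dx+N_k ,
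\label{general}
\end{equation}
with $(F,h)\in\ker b$, $Z_0,Z\in\ker j$ and $k\in\cN$. The omitted terms lie
in the constraint ideal and generate gauge transformations. These fix $M$,
and they fix $X(x)$ at a bifurcation point, where $u(x)=v(x)=0$. Using
\eqref{dV}, we find
\begin{equation}
\{\cO,M(x)\}\approx-F(C)-\sigma Z(C),\qquad
\{\cO,S(x)\}\big|_{u=v=0}\approx2\pi h_0(X).
\label{action}
\end{equation}
Since $Z(C)$ vanishes at $u=v=0$, the cocycle condition $b(F,h)=0$ reads
\begin{equation}
\boxed{\ \{\cO,M\}\approx\mathcal T\,\{\cO,S\}\quad\text{at }u=v=0 .\ }
\end{equation}
This is the first law. Conversely, every pair
$(F,h)\in C^\infty(\R)\oplus\cN$ that obeys the first law is generated by a
smooth local observable.

If $w'$ has no zero, we may take $F=1$ and $h_0=1/w'$. We obtain
\begin{equation}
\Pi=\oint\Bigl[\tilde hA_X+\frac{1-w'\tilde h}{v}A_u
-q_h\log|u|\,(uA_u-vA_v)\Bigr]dx,\qquad \{M,\Pi\}\approx1 .
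\end{equation}
The term $\oint v^{-1}A_u\,dx$ is, up to conventions, the singular observable
of \cite{SStime}. The other terms make the density smooth on the whole phase
space. If $w'$ has a zero, \eqref{kerb} shows that no conjugate variable
exists.

A stronger conclusion holds for analytic densities. Consider the KV model
with $\alpha\ne0$ and $\alpha\Lambda\le0$, and suppose that the density of
$\cO$ is real analytic. Then $\{\cO,M(x)\}$ is an analytic local function.
Every jet is realized by periodic data, so \eqref{action} shows that
$F(C)+\sigma Z(C)$ is analytic on $\R^3$. It is flat at a vacuum, and hence
zero. Thus $F=Z=0$, and $h=0$ by \eqref{kerb}. Evaluating \eqref{general} on
constant data with $A=0$ shows that $F_0(C)+\sigma Z_0(C)$ is analytic too.
Its odd part is flat on $u=v=0$, so $Z_0=0$. We are left with
$\cO\approx2\pi F_0(C)+N_k$, where $F_0(C)$ is analytic.

It remains to show that $k_0$ is constant on each level set of $w$. For
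$\Lambda=0$, this holds because $w$ is injective. For $\alpha\Lambda<0$, take
one of the two extrema $X_a$. On the interior of the union of its two
adjacent branches, there is an analytic coordinate $\xi(X)$ with
$w-w(X_a)=\kappa\xi^2$ and $\kappa=\pm1$. The data
\begin{equation}
\xi=\epsilon\sin x,\quad u=\kappa v=\epsilon\cos x,\quad
A_X=0,\quad A_u=-\kappa A_v=-\frac1{2\xi'(X)}
\end{equation}
solve the constraints. They are analytic in $\epsilon$ on the interval where
both $\epsilon$ and $-\epsilon$ lie in the range of $\xi$. On these data,
$N_k=\cO-2\pi F_0(C)$ is therefore analytic in $\epsilon$. By
\eqref{crossing}, it equals
\[
2\sgn(\epsilon)\,\bigl[k_0|_{\xi=-\epsilon}-k_0|_{\xi=\epsilon}\bigr].
\]
This is flat at $\epsilon=0$, because the Taylor series of $k_0$ is even in
$\xi$. So it vanishes identically. Hence $k_0$ agrees at points of equal $w$
on adjacent branches, including endpoints by continuity. A level that meets
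both outer branches also meets the middle one. Thus $k_0$ is constant on
level sets and $N_k\approx0$. We summarize these results.

\begin{proposition}\label{prop:mass}
Under the assumptions of Section~\ref{sec:finite}, a smooth function
$\Phi(M)$ is weakly the bracket $\{M,\cO\}$ of the mass with a local Dirac
observable if and only if $\Phi$ is flat at every extremal mass. In
particular, the KV model with $\alpha\neq0$ has a smooth local observable
conjugate to the mass if and only if $\alpha\Lambda>0$. If $\alpha\ne0$ and
$\alpha\Lambda\le0$, every local Dirac observable with real-analytic density
is weakly a function of the mass.
\end{proposition}

\subsection{Deformations of the constraint algebra}

Consistent deformations of these theories are governed by deformations of the
Poisson tensor \cite{Izawa,BG}, and the Lorentz-invariant ones were studied
in \cite{GRZ}. Theorem~\ref{thm:main} shows that boost invariance need not be
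assumed.

Keep the first two brackets in \eqref{normal} and set $\{u,v\}_P=a$. The
Jacobi identity is then $Ka=0$. Hence every series
\begin{equation}
\{u,v\}_P=w'+\sum_{n\ge1}\lambda^n\bigl(r_n'(X)+\sigma q_{h^{[n]}}\bigr),
\qquad r_n\in C^\infty(J),\quad h^{[n]}\in\cN,
\label{deform}
\end{equation}
defines a Poisson bracket, and so does each of its truncations. Suppose that
a formal deformation has this form through order $n-1$. Since the truncation
is Poisson, the term of order $n$ is a cocycle. By Theorem~\ref{thm:main} and
$\ker\ev=0$, this term has the form in \eqref{deform} up to a coboundary
$\delta V$. The formal flow of $\pm\lambda^nV$ removes the coboundary, and the
induction continues.

The function $C+\lambda C_1$ is a Casimir of \eqref{deform} to first order
exactly when $KC_1=0$ and $LC_1=r_1'+\sigma q_{h^{[1]}}$. By \eqref{rings},
this has a solution exactly when $q_{h^{[1]}}\in L\cF$, that is, when
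$h^{[1]}\in\im j$. Table~\ref{tab:KV} now gives the following.

\begin{proposition}
Under the assumptions of Section~\ref{sec:finite}, every first-order
deformation of the Poisson tensor is unobstructed. Every formal deformation
is equivalent, by a formal change of target coordinates, to one of the form
\eqref{deform}. The KV model has deformations under which $C$ cannot be
continued to first order if and only if $\beta\ne0$ or $\alpha\Lambda<0$.
\end{proposition}

For $w=X^2$, the odd classes are those of Weinstein's non-linearizable
deformations \cite{Weinstein,MZ}. They have no analogue in the polynomial
setting of \cite{PichDef}, where every formal deformation has a Casimir.

\section{Conclusions and prospects}\label{sec:concl}

The local cohomology of the gauge-unfixed constraints is determined by three
linear maps between spaces of functions of one variable. This holds for all
KV couplings and for every potential satisfying \eqref{growth}. The Casimir
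and the first law, previously obtained from the constraint ideal and from a
static solution respectively, describe the even cohomology in degrees zero
and one. The odd cohomology contains the remaining conserved quantities, the
horizon-crossing charges and the deformations that obstruct the mass
function.

The classification concerns densities defined on the whole phase space,
including data with a degenerate spatial zweibein. Nonlocal observables, and
observables defined only on an open subset, can carry more information. The
group $H^3_P$ supplies candidate anomalies, but we have not examined whether
any of them occurs on quantization. Boundary conditions, matter couplings and
potentials whose characteristics escape to infinity at a finite value of the
dilaton require separate treatment.

\appendix

\section{Kernel and cokernel of the boost generator}\label{app:boost}

We prove \eqref{rings}. The local solvability of $Kg=f$ near a hyperbolic
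point is classical \cite{GS,CdVV}. We need a global version with a parameter
and with weights.

On the coefficients of $1,c_u,c_v,c_uc_v$, the operator $K$ acts as $K-k$
with $k=0,1,-1,0$, respectively. Put $m_0=1$, $m_1=u$ and $m_{-1}=v$. For
$f\in C^\infty(J\times\R^2)$, take the Taylor series along the axis $u=v=0$
and keep the monomials $u^mv^n$ with $m-n=k$. Their sum is $m_kR_kf$ for a
unique $R_kf\in\widehat\cS$. The map $R_k$ is onto by Borel's lemma. We must
show that
\begin{equation}
\ker(K-k)=m_k(\cS\oplus\sigma\cF),\qquad \im(K-k)=\ker R_k .
\label{boost}
\end{equation}

\emph{The kernel.}
The inclusion $\supset$ is clear. Let $Kf=0$. On $\pm u>0$ we have
$f=p_\pm(X,Y)$, where $p_\pm=f(X,\pm1,\pm Y)\in\cS$. The smooth function
$f(X,Y,1)$ agrees with $p_+$ for $Y>0$ and with $p_-$ for $Y<0$. Hence
$p_+-p_-\in\cF$, and
\[
f=\tfrac12(p_++p_-)+\tfrac12\sigma(p_+-p_-).
\]
If $Kf=f$, then $f=u\,p_\pm(X,Y)$ on $\pm u>0$, with
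$p_\pm=\pm f(X,\pm1,\pm Y)$. The case $k=0$, applied to $vf$, shows that
$Y(p_+-p_-)$ is flat. So $p_+-p_-$ is flat, as required. The case $k=-1$
follows by exchanging $u$ and $v$, which preserves the kernel for $k=0$.

\emph{The image: solution along the axis.}
We have $(K-k)u^mv^n=(m-n-k)u^mv^n$. Therefore $R_k(K-k)=0$. Conversely, if
$R_kf=0$, then $(K-k)g=f$ has a formal solution along the axis. Realize it by
a smooth function $g$ and subtract $(K-k)g$ from $f$. We may then assume that
$f$ is flat on the axis.

\emph{The image: solution along the null planes.}
Let $\sum f_n(X,u)v^n$ be the Taylor series of $f$ along $v=0$. Each $f_n$ is
flat on $u=0$. The functions
\[
g_n(X,u)=\int_0^1t^{-n-k-1}f_n(X,tu)\,dt
\]
are smooth, are flat on $u=0$, and satisfy $(u\partial_u-n-k)g_n=f_n$. Form
the Borel sum $g^{\rm I}=\sum\chi(\lambda_nv)\,g_nv^n$, where $\chi$ is a
compactly supported cutoff equal to one near zero. Choose $\lambda_n$ so that,
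for $n\ge1$, the $n$th term has $C^{n-1}$ norm at most $2^{-n}$ on the $n$th
set of a compact exhaustion. Then $g^{\rm I}$ is smooth and solves the
equation to infinite order on $v=0$. It is flat on $u=0$, since every term
is. In the same way we obtain $g^{\rm II}$, which solves the equation to
infinite order on $u=0$ and is flat on $v=0$. After subtracting
$(K-k)(g^{\rm I}+g^{\rm II})$, we may assume that $f$ is flat on both planes.

\emph{The image: the flat remainder.}
For $uv\ne0$ define
\[
g(X,u,v)=\int_0^{\tau}e^{kt}f(X,e^{-t}u,e^tv)\,dt,\qquad
\tau=\tfrac12\log|u/v| .
\]
Since $K\tau=1$, differentiation along the boost flow gives $(K-k)g=f$. Let
$X$ range over a compact set, and let $|u|,|v|\le R$. The path of integration
stays in this square, and $Y$ is constant along it. By flatness, every
derivative of $f$ is bounded there by a constant times
$\min(|u|,|v|)^{2N}\le|Y|^N$, for each $N$. Because $|u|,|v|\ge|Y|/R$, the
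factor $e^{|\tau|}$ and each derivative of $\tau$ are bounded by a constant
times a fixed power of $|Y|^{-1}$. Every derivative of $g$ is therefore
$O(|Y|^N)$ for all $N$. Thus $g$ extends by zero to a smooth solution on
$J\times\R^2$. This proves \eqref{boost}.

\begin{thebibliography}{99}

\bibitem{KV} M.~O.~Katanaev and I.~V.~Volovich, String model with dynamical
geometry and torsion, Phys. Lett. B \textbf{175} (1986) 413.

\bibitem{Katanaev} M.~O.~Katanaev, Complete integrability of two-dimensional
gravity with dynamical torsion, J. Math. Phys. \textbf{31} (1990) 882.

\bibitem{Ikeda} N.~Ikeda, Two-dimensional gravity and nonlinear gauge theory,
Ann. Phys. \textbf{235} (1994) 435.

\bibitem{SS} P.~Schaller and T.~Strobl, Poisson structure induced
(topological) field theories, Mod. Phys. Lett. A \textbf{9} (1994) 3129.

\bibitem{GKV} D.~Grumiller, W.~Kummer and D.~V.~Vassilevich, Dilaton gravity
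in two dimensions, Phys. Rep. \textbf{369} (2002) 327.

\bibitem{CP} J.~Manuel Cabrera and J.~M.~Paulin Fuentes, Gauge-unfixed
Hamiltonian Casimir and static torsionful sector in the Katanaev--Volovich
model, arXiv:2607.15496.

\bibitem{SStime} P.~Schaller and T.~Strobl, Canonical quantization of
non-Einsteinian gravity and the problem of time, arXiv:hep-th/9211054.

\bibitem{GKL} J.~Gegenberg, G.~Kunstatter and D.~Louis-Martinez, Observables
for two-dimensional black holes, arXiv:gr-qc/9408015.

\bibitem{KL} G.~Kunstatter and J.~Louko, Transgressing the horizons: time
operator in two-dimensional dilaton gravity, arXiv:gr-qc/0608080.

\bibitem{Strobl} T.~Strobl, Gravity in two spacetime dimensions,
arXiv:hep-th/0011240.

\bibitem{BG} G.~Barnich and M.~Grigoriev, A Poincar\'e lemma for sigma models
of AKSZ type, arXiv:0905.0547.

\bibitem{BK} G.~Bonavolont\`a and A.~Kotov, Local BRST cohomology for AKSZ
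field theories: a global approach I, arXiv:1310.0245.

\bibitem{Lich} A.~Lichnerowicz, Les vari\'et\'es de Poisson et leurs
alg\`ebres de Lie associ\'ees, J. Differential Geom. \textbf{12} (1977) 253.

\bibitem{MZ} I.~M\u arcu\c t and F.~Zeiser, The Poisson cohomology of
$\mathfrak{sl}_2^*(\R)$, arXiv:1911.11732.

\bibitem{HZ} D.~Hoekstra and F.~Zeiser, Poisson cohomology of 3D Lie
algebras, arXiv:2211.04122.

\bibitem{Pich} A.~Pichereau, Poisson (co)homology and isolated singularities,
arXiv:math/0511201.

\bibitem{HS} G.~Hochschild and J.-P.~Serre, Cohomology of Lie algebras,
Ann. of Math. \textbf{57} (1953) 591.

\bibitem{Izawa} K.-I.~Izawa, On nonlinear gauge theory from a deformation
theory perspective, Prog. Theor. Phys. \textbf{103} (2000) 225.

\bibitem{GRZ} D.~Grumiller, R.~Ruzziconi and C.~Zwikel, Generalized dilaton
gravity in 2d, arXiv:2109.03266.

\bibitem{Weinstein} A.~Weinstein, The local structure of Poisson manifolds,
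J. Differential Geom. \textbf{18} (1983) 523.

\bibitem{PichDef} A.~Pichereau, Formal deformations of Poisson structures in
low dimensions, arXiv:0806.2349.

\bibitem{GS} V.~Guillemin and D.~Schaeffer, On a certain class of Fuchsian
partial differential equations, Duke Math. J. \textbf{44} (1977) 157.

\bibitem{CdVV} Y.~Colin de Verdi\`ere and J.~Vey, Le lemme de Morse isochore,
Topology \textbf{18} (1979) 283.

\end{thebibliography}

\end{document}
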